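# Maximal exciton entanglement in two nonlinearly coupled semiconductor microcrystallites

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest entropy of entanglement generated between two nonlinearly coupled microcrystallites with $L$ excitons is studied analytically. When one microcrystallite is initially excited, this entropy is proved to lie between $\ln(L+1)-0.042$ and $\ln(L+1)-0.041$ for all sufficiently large $L$ and all positive coupling constants. This is asymptotically twice the value for linear coupling, and it exceeds the linear value for every initial Fock state. The Fock states that can evolve into a maximally entangled state are also determined for all $L$. They are the states with at most three excitons and one further state, $|2,2\rangle$.

## 1. Introduction

Entangled states with a definite particle number are a resource for quantum communication, for instance for teleportation [1]. Two modes that share $L$ bosons carry an entropy of entanglement of at most $\ln(L+1)$. It is natural to ask how closely a fixed interaction can approach this limit from a product of number states.

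A balanced beam splitter yields, to leading order, $\frac12\ln L$ from $|L,0\rangle$ and $\ln L$ from $|L/2,L/2\rangle$ [2]. Modulated linear tunnelling has also been considered [3]. Among nonlinear schemes, a Kerr medium followed by a beam splitter strongly entangles an intense coherent state in a short time [4]. Entanglement dynamics has also been examined for Kerr-coupled oscillators [5] and coupled condensates [6, 7].

The closest work is that of Liu, Özdemir, Miranowicz, Koashi and Imoto [8], who solved a model of excitons in two Coulomb-coupled microcrystallites. From numerical results for $L\le10$ they concluded that the nonlinearity raises the maximal entanglement, and that maximally entangled states are out of reach for $L>3$. To our knowledge neither conclusion has been proved for general $L$, and the size of the enhancement at large $L$ has not been determined.

Here we settle these questions. Let $E^{(P,Q)}_{\max}$ be the supremum over time of the entropy for the initial state $|P,Q\rangle$. We prove that there is an $L_0$, independent of the positive coupling constants, such that

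$$0.041<\ln(L+1)-E^{(L,0)}_{\max}<0.042\qquad(L\ge L_0).\tag{1}$$

We also prove that the second conclusion of [8] holds for every Fock state except $|2,2\rangle$, for which it fails.

Section 2 introduces the model and its correlation functions. Section 3 classifies the initial states that become maximally entangled, and section 4 proves (1). Section 5 compares the result with linear coupling, and section 6 concludes.

## 2. The model and its correlation functions

In the Schwinger representation $J_x=(a_1^\dagger a_2+a_2^\dagger a_1)/2$, the Hamiltonian of [8] for $L=P+Q$ excitons is, up to a constant,

$$H=2\hbar[g+2\chi(L-1)]J_x+4\hbar\chi J_x^2 .$$

Here $g>0$ and $\chi>0$ are the linear and nonlinear couplings, and the last term is one-axis twisting [9]. The state at time $t$ is

$$|\Psi\rangle=e^{-i\theta J_x-i\mu J_x^2}|P,Q\rangle,\qquad \mu=4\chi t,\qquad \theta=\Big(L-1+\frac g{2\chi}\Big)\mu .\tag{2}$$

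We take $P\ge Q$. The Schmidt weights are $\lambda_k=|\langle L-k,k|\Psi\rangle|^2$. The entropy of entanglement and its deficit are

$$E=-\sum_k\lambda_k\ln\lambda_k,\qquad D=\ln(L+1)-E .$$

Conjugation with $e^{i\pi J_z}$ and complex conjugation show that $E$ is even in $\theta$ and in $\mu$. A shift of either angle by $\pi$ at most reverses the order of the $\lambda_k$. Hence $E$ is a continuous function on a torus, and

$$E_{\max}^{(P,Q)}\le\max_{\theta,\mu}E .\tag{3}$$

Equality holds for irrational $g/\chi$, since the trajectory (2) is then dense.

We regard $|P,Q\rangle$ as the symmetric state of $L$ spins of which $Q$ point down. Let $K_s$ be the coefficient of $x^Q$ in $(1-x)^s(1+x)^{L-s}$, and put $n=P-Q$. These Krawtchouk numbers [10] obey

$$K_0=\binom LQ,\quad K_{L-s}=(-1)^QK_s,\quad (L-s+1)K_s=nK_{s-1}-(s-1)K_{s-2}.\tag{4}$$

In the $\sigma^x$ basis, a string with $s$ minus signs has $J_x=L/2-s$ and initial amplitude $K_s/\sqrt{2^LK_0}$. Each $\sigma^z$ flips one sign. With $\alpha=e^{i\theta}$ and $\beta=e^{i\mu}$, the correlations $M_r=\langle\sigma_1^z\cdots\sigma_r^z\rangle$ are therefore

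$$M_r=\frac1{2^LK_0}\sum_{l=0}^r\sum_{s=0}^{L-r}\binom rl\binom{L-r}sK_{s+l}K_{s+r-l}\,(\alpha\beta^{L-r-2s})^{r-2l}.\tag{5}$$

For $Q=0$ this becomes

$$M_r=\mathbb E\cos^r(\theta+\mu S_{L-r}),\tag{6}$$

where $S_m$ is a sum of $m$ independent unbiased signs.

The $M_r$ determine the $\lambda_k$ by Fourier inversion on the spin strings. A uniform distribution of $k$ arises from independent spins whose common mean is uniform on $[-1,1]$. The state is thus maximally entangled exactly when, for $1\le r\le L$,

$$M_r=0\quad(r\text{ odd}),\qquad M_r=\frac1{r+1}\quad(r\text{ even}).\tag{7}$$

## 3. Maximally entangled excitonic states

We first solve (7) for small exciton numbers, using (5).

- For $L=1$, take $\theta=\pi/2$.
- For $|2,0\rangle$, $M_1=\cos\theta\cos\mu$ and $M_2=\cos^2\theta$. For $|1,1\rangle$, $M_1=0$ and $M_2=-\cos2\theta$. In both cases take $\mu=\pi/2$ and $\cos2\theta=-1/3$.
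- For $L=3$ and $\theta=\pi/2$, the odd correlations vanish. Then $M_2=\frac12-\frac12\cos2\mu$ for $|3,0\rangle$ and $M_2=\frac16+\frac12\cos2\mu$ for $|2,1\rangle$. In both cases take $\cos2\mu=1/3$.
- For $|2,2\rangle$, $M_1=M_3=0$, $M_2=\frac16-\frac12\cos2\theta\cos4\mu$ and $M_4=\frac14+\frac34\cos4\theta$. Take $\cos2\theta=\sqrt{7/15}$ and $\cos4\mu=-\sqrt{5/21}$.

These angles are reached exactly for suitable $g/\chi$, and arbitrarily closely for every irrational $g/\chi$.

We now prove that (7) has no solution for any other Fock state. By (3), those states cannot even approach maximal entanglement. Number-theoretic obstructions to flat distributions are familiar from quantum walks [11]. Ours comes from the denominators in (7).

*Valuations.* Suppose that (7) holds. Let $p\le L+1$ be an odd prime that does not divide $K_0$, and extend the $p$-adic absolute value to $\mathbb Q(\alpha,\beta)$. Write $x\equiv y$ for $|x-y|_p<1$, and put $\|x\|=\max(|x|_p,|x|_p^{-1})$. All coefficients in (5) are $p$-adic integers.

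Call $r$ *regular* if $r$ is odd or $p\nmid r+1$. By (7), this means $|M_r|_p\le1$. Let $\mathcal R$ be the set of regular $r$ with $1\le r<L$ and $p\nmid K_r$. Three facts follow.

(a) Since $M_{p-1}=1/p$, we cannot have $\|\alpha\|=\|\beta\|=1$.

(b) $M_L$ involves only $\alpha$, and its extreme coefficients $\pm2^{-L}K_0$ are units. Hence $\|\alpha\|=1$ if $L$ is regular, and $\|\alpha\|^L=|M_L|_p>1$ otherwise.

(c) If $\|\beta\|>1$ and $r\in\mathcal R$, then $\|\alpha\|=1$ and $\alpha^{2r}\equiv-1$.

To see (c), note that the largest monomials in (5) are among the four terms $(\alpha\beta^{\pm(L-r)})^{\pm r}$. Each has the unit coefficient $2^{-L}K_r$. If $\|\alpha\|>1$, a single one dominates and $|M_r|_p>1$, which is impossible. If $\|\alpha\|=1$, two dominate, and their cancellation requires $\alpha^r+\alpha^{-r}\equiv0$.

*Regular $L$.* By (a)–(c), $\alpha^{2r}\equiv-1$ for every $r\in\mathcal R$. Raising two such relations to their least common exponent shows that

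$$\text{all members of }\mathcal R\text{ contain the same power of }2.\tag{8}$$

Let $p\ge5$. Then $L\ge5$, and $1$ and $2$ are regular. Whenever the right side of the recurrence (4) is a unit, so are $K_s$ and $L-s+1$, and then $L-s\in\mathcal R$. There are three cases.

- If $K_1K_2\not\equiv0$, then $1,2\in\mathcal R$.
- If $K_2\equiv0$, then $nK_1\equiv K_0$ is a unit. The recurrence at $s=3,4$ gives $L-3,L-4\in\mathcal R$.
- If $K_1\equiv0$, then $n\equiv0$. The recurrence at $s=2,4$ gives $2,L-2,L-4\in\mathcal R$.

Each case contradicts (8). It is therefore enough to find a *good* prime, meaning that $5\le p\le L+1$, $p\nmid K_0$, and $L$ is regular.

*Existence of a good prime.* Counting the factors $p$ in $L!/(P!\,Q!)$ shows that $p\ge5$ is good if

$$p\le P,\ \ L\le2p-1\qquad\text{or}\qquad p\le Q,\ \ L\le3p-2.\tag{9}$$

Let $p_P$ and $p_Q$ be the largest primes not exceeding $P$ and $Q$. Nagura [12] proved that there is a prime between $x$ and $6x/5$ for every $x\ge25$.

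If $P\ge29$ and the first alternative fails, then $P+1\le6p_P/5\le3L/5$, so that $Q\ge2L/5+1\ge21$. Also $Q\le(6p_Q+2)/5$, by Nagura's theorem for $Q\ge29$ and by inspection for $21\le Q\le28$. These inequalities give $L\le3p_Q-2$, which is the second alternative.

For $P\le28$ we test (9) with $p_P$ and $p_Q$. The only pairs $(P,Q)$ left are those with $P\le4$ and

$$(6,4),\ (8,6),\ (9,5),\ (9,6),\ (10,4),\ (10,5),\ (10,6),\ (10,10),\ (12,10),\ (16,10),\ (22,16).$$

The prime $5$ is good for $(10,5)$, $(10,6)$, $(10,10)$ and $(12,10)$. The prime $7$ is good for $(16,10)$ and $(22,16)$. Apart from $(2,2)$, thirteen pairs with $L\ge4$ remain.

*Eight pairs with irregular $L$.* Let $L$ be even, and let $p\ge5$ divide $L+1$ but not $K_0$. By (4), $K_1$ and $K_2$ cannot both vanish modulo $p$, so $\mathcal R$ is not empty. Facts (b) and (c) give $\|\alpha\|>1$ and $\|\beta\|=1$. For $1\le j\le\min(4,L-1)$ the index $L-j$ is regular, so the extreme coefficient of $M_{L-j}$ in $\alpha$ must satisfy

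$$\sum_{s=0}^j\binom jsK_sK_{j-s}\,\beta^{2(L-j)s}\equiv0.\tag{10}$$

The recurrence gives $(K_1,K_2,K_3)/K_0\equiv(-n,\frac{n^2+1}2,-\frac{n^3+5n}6)$. Put $b=\beta^2+\beta^{-2}$. For $n\not\equiv0$, the cases $j=1,2$ of (10) read

$$\beta^{2(L-1)}\equiv-1,\qquad(n^2+1)b\equiv4n^2.\tag{11}$$

For $(4,0)$, $(3,1)$, $(10,4)$, $(9,5)$ and $(8,6)$, take $p=5$. If $n^2\equiv-1$, the second relation is impossible. If $n^2\equiv1$, it gives $\beta^2\equiv1$, contrary to the first.

For $(4,2)$ and $(6,4)$, take $p=7$ and $p=11$ respectively. Here $n=2$ and $5b\equiv16$. The case $j=3$ of (10) becomes $(1-\beta^{-4})(b^2-6)\equiv0$, so $b^2\equiv4$ or $6$. Then $p$ would divide $156$ or $106$, which it does not.

For $(3,3)$, take $p=7$. We have $K_0,\dots,K_4=20,0,-4,0,4$. The cases $j=2,4$ give the incompatible relations $1+\beta^{16}\equiv0$ and $80(1+\beta^{16})+96\beta^8\equiv0$.

*The last five pairs.* Take $p=3$. For $(3,2)$, $(4,3)$ and $(9,6)$, $L$ is regular. We have $(K_1,K_4)=(2,2)$, $(K_1,K_6)=(5,-5)$ and $(K_1,K_4)=(1001,-11)$ respectively, and each violates (8).

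For $(4,4)$, fact (b) gives $\|\alpha\|^8=9$. Since $K_6=-10$, fact (c) gives $\|\beta\|=1$. Then $|M_2|_3\le\|\alpha\|^2<3$, contrary to (7).

For $(4,1)$ we have $K_s=5-2s$, $\|\alpha\|=1$ and $\|\beta\|>1$. Since $3\in\mathcal R$, we have $\alpha^6\equiv-1$, so $\alpha^2+\alpha^{-2}$ is a unit. Hence $3=|M_2|_3=\|\beta\|^6$. All coefficients of $M_4$ are divisible by $3$, so $|M_4|_3\le\|\beta\|^4/3<1$. This contradicts $M_4=1/5$.

We have shown that **a Fock state with $L\ge1$ can reach or approach maximal entanglement if and only if $L\le3$ or $P=Q=2$.**

## 4. Entanglement at large exciton number

We now take $Q=0$ and prove (1). We write $\varphi$ and $\bar\Phi$ for the standard normal density and upper tail. All decimal constants below come from evaluating these and elementary functions at the stated arguments.

*Reduction to a wave packet.* For the left inequality in (1), it suffices by (3) to exclude a sequence $L\to\infty$ of angles with $D\le0.041$. By the symmetries of section 2, we may assume that $0\le\nu\le\pi/4$, $0\le\delta\le\pi/2$, and that one of two forms holds throughout:

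- a *single packet*, with $\mu=\nu$ and $\theta=\pi/2+\delta$;
- a *cat state*, with $\mu=\pi/2+\nu$, and $\theta=\pi/2+\delta$ for even $L$ or $\theta=\delta$ for odd $L$.

Along a subsequence, $\delta$ converges and $L\nu^2\to v\in[0,\infty]$. Except in rapidly varying phases, we replace $\delta$ by its limit. Put $q=e^{-2v}$ and $\zeta=2k/L-1$. By (6),

$$\langle\zeta^r\rangle=\mathbb E\sin^r(\delta+\nu S_{L-r})+O(1/L)$$

for each even $r$, and also for odd $r$ in the single-packet case. If $v=0$, then $\zeta^2$ concentrates at one value and $D\to\infty$. So $v>0$.

The Gibbs inequality gives $D\ge\langle h(\zeta)\rangle-\ln\frac12\int_{-1}^1e^{h}\,d\zeta+o(1)$ for continuous $h$. We take $h=\pm\zeta^2$ and use $\langle\zeta^2\rangle\to\frac12(1-q\cos2\delta)$. Since $\ln\int_0^1e^{x^2}dx<0.3803$ and $\ln\int_0^1e^{-x^2}dx<-0.2919$, we obtain

$$0.157<q\cos2\delta<0.5,\qquad\text{hence}\qquad v<0.93,\quad\delta<0.71.\tag{12}$$

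For a single packet, linear $h$ and $\ln(\sinh x/x)\le x^2/6$ also give $\frac32e^{-v}\sin^2\delta\le0.041$. Together with (12), this implies

$$\delta<0.268,\qquad0.3<v<0.93.\tag{13}$$

*The amplitudes.* Let $0<v<\infty$. At $\mu=\nu$, the amplitude of $|L-k,k\rangle$ is $(-i)^ke^{i\nu\partial_\theta^2}F_k(\theta)$, where

$$F_k(\phi)=\binom Lk^{1/2}\cos^{L-k}\frac\phi2\,\sin^k\frac\phi2 .$$

The function $F_k$ is a sum of signed translates and reflections of its restriction to $[0,\pi]$. That restriction peaks at $\phi_k=\pi/2+y$, where $\sin y=\zeta$. For $2\le k\le L-2$, write it as $F_k(\phi_k)G(x)$, with $x=\sqrt L(\phi-\phi_k)$ and $G=e^{-V}$. Then

$$V''=\frac1{4L}\Big[(L-k)\sec^2\frac\phi2+k\csc^2\frac\phi2\Big]\ge\frac14,\qquad V''(0)=\frac12.$$

Thus $G\le e^{-x^2/8}$, and $G\to e^{-x^2/4}$ in $L^1$, uniformly for $\zeta$ in compact subsets of $(-1,1)$. The beta integral gives

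$$\int V''G=\frac14\Big[\frac k{k-1}+\frac{L-k}{L-k-1}\Big]\int G\le\int G.$$

Since $G''=(V'^2-V'')G$ has zero integral, $\int|G''|\le2\int G$. Moreover $\int|xG'|=\int G$.

We apply the free propagator to each copy. A copy peaked at $\theta+\xi$ contributes

$$\pm\frac{F_k(\phi_k)}{\sqrt{4\pi i\nu L}}\,e^{i\xi^2/4\nu}\int e^{\pm i\xi x/(2\nu\sqrt L)}\,e^{ix^2/(4\nu L)}\,G(x)\,dx .$$

Two integrations by parts bound the integral by $O(1/(1+\xi^2))$, uniformly in $k$, so the copies can be summed. Away from $\zeta=\pm1$ the integral tends to $2\sqrt\pi e^{-\xi^2/4v}$. By Stirling's formula, $F_k(\phi_k)^2$ is bounded by $[L/(2\pi k(L-k))]^{1/2}$, and is asymptotic to it away from the ends.

In particular $\lambda_k=O([k(L-k)]^{-1/2})$. For $k=0,1$ we restrict $F_k$ to $[-\pi,\pi]$ instead. The rescaled function and its first two derivatives have uniform Gaussian bounds, so $\lambda_k=O(L^{-1/2})$. The same holds for $k=L-1,L$.

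For a cat state we use the known decomposition of $e^{-i\pi J_x^2/2}$ into two rotations [13, 14]. Up to a constant phase, $e^{-i\pi m^2/2}$ equals $(1+ie^{i\pi m})/\sqrt2$ for integer $m$, and $\sqrt2\cos(\pi m/2)$ for half-odd $m$. The state is thus an equal-weight superposition of those with angles $(\pm\pi/2+\delta,\nu)$.

To collect these results, put

$$I=[-\tfrac\pi2,\tfrac\pi2],\quad u(y)=\tfrac12\cos y,\quad c(x)=\frac{e^{-x^2/4v}}{(2\pi v)^{1/4}},\quad\epsilon=(-1)^k,\quad\omega=\frac\delta\nu .$$

Away from the ends of $I$,

$$\lambda_k=\frac{|A(y,\epsilon)|^2+o(1)}{Lu(y)},\qquad A=\sum_{j\in\mathbb Z}\pm e^{iy_j^2/4\nu}\psi(y_j),\qquad y_j=\pi j+(-1)^jy.\tag{14}$$

The signs depend only on $j$, $\epsilon$ and the parity of $L$. For a single packet, $\psi(x)=c(x-\delta)e^{-i\omega x/2}$. For a cat state, with a constant $\gamma$,

$$\psi(x)=2^{-1/2}\big[c(x-\delta)e^{-i(\omega x+\gamma)/2}+\epsilon\,c(x+\delta)e^{i(\omega x+\gamma)/2}\big].\tag{15}$$

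From now on $\int$ means integration over $y\in I$ together with an average over $\epsilon=\pm1$. The function $|A|$ is bounded and has Lipschitz constant $O(\sqrt L)$, while the interior mesh in $y$ is $O(1/L)$. By the bounds on $\lambda_k$, small neighbourhoods of the ends contribute uniformly little to $D$. Hence

$$D=\int|A|^2\ln\frac{|A|^2}u+o(1)\ \ge\ \int\Big(|A|^2\ln\frac Tu+|A|^2-T\Big)+o(1)\tag{16}$$

for every positive trial function $T(y,\epsilon)$.

Terms of (14) with different $j$ have relative phases linear in $y$, with frequencies at least $(\pi-2\delta)/2\nu\to\infty$. By the Riemann–Lebesgue lemma, their cross terms drop out unless they resonate with $\ln T$. Below, $Y$ is normal with mean $\delta$ and variance $v$, and $\tilde Y=\arcsin(\sin Y)$ is its reflection into $I$.

*A single packet.* Put $c_j=c(y_j-\delta)$. The largest of these is $c_0$. The second largest, $c_*$, is $c_1$ or $c_{-1}$ according to the position of $y$. Let $A_2$ be the sum of the corresponding two terms of (14), and let

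$$\Xi=\int\sum_{i\ne j;\ i,j\ne0}c_ic_j .$$

The pair $\{1,-1\}$ contributes at most $2e^{-\pi^2/2v}$. By (13), the $L^2(I)$ norms of $c_{\pm1}$ are below $0.3$. The norms with $|j|\ge2$ sum to less than $0.6e^{-\pi^2/2v}$, because $3\pi/2-\delta>\sqrt2\pi$ and $\bar\Phi(z)<\varphi(z)/z$. The Cauchy–Schwarz inequality gives $\Xi<2.8e^{-\pi^2/2v}$.

Take $T=|A_2|^2$ in (16). With $w$ the relative phase of its two terms,

$$\ln T=\ln c_0^2+\sum_{m\ne0}\frac{(-1)^{m-1}}{|m|}\Big(\frac{c_*}{c_0}\Big)^{|m|}e^{imw}.\tag{17}$$

The series is dominated by the integrable function $-2\ln(1-c_*/c_0)$, so we may take the limit term by term. The cross term within $A_2$ gives $2c_*^2$. Every other cross term resonates with at most one $m$, and together they contribute at most $2\Xi$ in modulus. Also $\int(|A|^2-T)\to\int\sum_{j\ne0,*}c_j^2\le\Xi/2$. Therefore

$$\liminf D\ge\mathbb E\ln\frac{c^2(\tilde Y-\delta)}{u(\tilde Y)}+2\Pr(Y\notin I)-\frac52\Xi .$$

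For $\pm Y>\pi/2$ we have $|\tilde Y-\delta|\le|\pm\pi-Y-\delta|$. Using this and the Fourier series of $\ln|\cos Y|$, we find

$$\liminf D\ge\Delta(v,\delta)-7e^{-\pi^2/2v},\tag{18}$$

where

$$\Delta(v,\delta)=\ln\frac4{\sqrt{2\pi ev}}+\sum_{m\ge1}\frac{(-1)^m}mq^{m^2}\cos2m\delta+\sum_\pm W\Big(\frac{\pi/2\pm\delta}{\sqrt v}\Big),\tag{19}$$

$$W(z)=2z\varphi(z)+2(1-z^2)\bar\Phi(z).$$

In the range (13), $W''=4(z\varphi-\bar\Phi)$ is positive, so the last sum is smallest at $\delta=0$. The same is true of the Fourier series, because $\sin^2m\delta\le m^2\sin^2\delta$ and $q>\sum_{m\text{ even}}mq^{m^2}$. It remains to bound $\Delta(v)=\Delta(v,0)$. With $z=\pi/(2\sqrt v)$,

$$v\Delta'(v)=-\frac12+2v\sum_{m\ge1}(-1)^{m-1}mq^{m^2}+4z^2\bar\Phi(z).\tag{20}$$

The last term increases with $v$, since $z>\sqrt2$. The middle term increases on $[0.3,0.5]$, where its derivative in $x=2v$ is

$$(1-x)e^{-x}+\sum_{m\ge2}(-1)^mm(m^2x-1)e^{-m^2x}>0 .$$

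On $[0.5,0.93]$ the middle and last terms exceed $0.26$ and $0.25$, so $\Delta$ increases there.

At $v=0.43$ we have $q=0.423162$, $z=2.395442$, $\varphi(z)=0.0226406$ and $\bar\Phi(z)=0.0083002$. The expression (20) then lies between $0$ and $0.0005$, and

$$\Delta(0.43)=0.389341-0.407275+0.059628=0.04169\ldots$$

Thus $\Delta>0.0415$ on $[0.3,0.5]$. Formula (19) also gives $\Delta(0.5)>0.0486$ and $\Delta(0.7)>0.109$. The error term in (18) is below $0.0004$, $0.007$ and $0.04$ for $v\le0.5$, $0.7$ and $0.93$ respectively. In every case $\liminf D>0.041$, which excludes a single packet.

*A cat state with $\delta\to0$.* Here (12) implies (13). Put $s(x)=\cos(\omega x+\gamma)$. By (15), we may replace $\psi$ with $c\,\Gamma$, where $|\Gamma|^2=1+\epsilon s$ and the $\epsilon$-average of $\Gamma(x)\Gamma^*(x')$ is $\cos[\omega(x-x')/2]$. With $d=\max(|Y|-\pi/2,0)$ and $v<0.93$, Gaussian integration gives

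$$\mathbb Es(Y)^2\ge\tfrac12(1-e^{-2\omega^2v}),\qquad\Pr(Y\notin I)<0.104,\qquad\mathbb Ed^2<0.036\,v.$$

If $\omega^2v\ge1$, take $T=ue^{\epsilon s/2}/\cosh(s/2)$. Since $\ln\cosh x\le x^2/2$,

$$D+o(1)\ge\mathbb E\big[\tfrac12s(Y)s(\tilde Y)-\tfrac18s(\tilde Y)^2\big]\ge\tfrac38\mathbb Es(Y)^2-\Pr(Y\notin I)>0.058 .$$

If $\omega^2v\le1$, take $T=|A_2|^2e^{\epsilon s}/\cosh s$, with the single-packet $A_2$ at $\delta=0$. The derivation of (18) changes in two places. The term $2c_*^2$ acquires the factor $\cos\omega d$, which costs at most $\omega^2\mathbb Ed^2$. The new factor in $T$ adds at least

$$\tfrac12\mathbb Es(Y)^2-\tfrac12\mathbb E[s(Y)-s(\tilde Y)]^2\ge0.216\,\omega^2v-2\omega^2\mathbb Ed^2,$$

where we used $|Y-\tilde Y|\le2d$. The net change is nonnegative, so again $\liminf D>0.041$.

*A cat state with a positive limit of $\delta$.* Now put $z=\delta/\sqrt v$, $X=Y-\delta$, $\Pi=\Pr(X\notin I)$ and $\tau(y)=e^{-y^2/2v}$. By (15),

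$$|\psi(x)|^2=\tfrac12c^2(x-\delta)+\tfrac12c^2(x+\delta)+\epsilon\,e^{-z^2/2}c^2(x)s(x).$$

Let $h$ be smooth, even and $\pi$-periodic, with $\int ue^h=1$. For $\kappa>0$ take

$$T=u\exp(h+\epsilon\kappa\tau s-\kappa^2\tau^2/4).$$

The phase average of $e^{x\cos w}$ is at most $e^{x^2/4}$, so $\limsup\int T\le1$. Cross terms with different $j$ do not resonate with $s$, since $\pi-2\delta>2\delta$. Hence $\liminf D\ge\mathbb Eh(Y)+\kappa C_1-\kappa^2C_2/4$, where

$$C_1=e^{-z^2/2}\liminf\mathbb E[s(X)s(\tilde X)\tau(\tilde X)]\ge\tfrac12e^{-z^2/2}(2^{-1/2}-2\Pi),$$

$$C_2=\mathbb E\tau(\tilde Y)^2\le3^{-1/2}e^{-z^2/3}\,\Theta,\qquad\Theta=\sum_je^{-\pi j(\pi j-2\delta)/3v}.$$

For $C_1$ we used $\mathbb E\tau(X)=2^{-1/2}$ and the fact that $s^2$ averages to $\frac12$. For $C_2$ we used $\tau(\tilde Y)^2\le\sum_j\tau(Y-\pi j)^2$. Optimizing $\kappa$ gives

$$\liminf D\ge\mathbb Eh(Y)+\frac{\sqrt3\,(1-2\sqrt2\,\Pi)^2}{8\,\Theta}\,e^{-2z^2/3}.\tag{21}$$

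If $v\ge0.42$, then (12) gives $\Pi<0.104$, $\Theta<1.151$ and $z^2<1.201$. With $h=0$, the bound exceeds $0.042$.

If $v\le0.42$, then $\Pi<0.0154$ and $\Theta<1.014$, so the last term exceeds $0.195e^{-2z^2/3}$. This is more than $0.043$ for $z\le1.5$.

For $z\ge1.5$, (12) forces $0.45<\delta<0.71$, and we choose $h$ from the Fourier moments

$$\mathbb E\cos2mY=e^{-2m^2\delta^2/z^2}\cos2m\delta,\qquad\int u\cos4y=-\frac1{15},\qquad\int u\cos6y=\frac1{35}.$$

Take $m=3$ for $\delta\le0.55$ and $m=2$ for $\delta\ge0.55$. On each interval, at fixed $z$, the function $-\mathbb E\cos2mY$ is positive and log-concave in $\delta$, so it is smallest at an endpoint. The difference $\int u\cos2my-\mathbb E\cos2mY$ is therefore at least the minimum of

$$0.904e^{-3.645/z^2}+\tfrac1{35},\quad0.987e^{-5.445/z^2}+\tfrac1{35},\quad0.588e^{-2.42/z^2}-\tfrac1{15},\quad0.954e^{-4.033/z^2}-\tfrac1{15}.$$

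Let $0<\eta\le0.3$ be a lower bound for this minimum, and take $h=-\frac53\eta\cos2my+\text{const}$. We have $\int u\cos^22my<\frac12$, and $e^x\le1+x+0.6x^2$ for $|x|\le\frac12$. Hence $\mathbb Eh(Y)\ge\frac56\eta^2$, and (21) yields the following lower bounds.

| Range of $z$ | $\eta$ | $0.195e^{-2z^2/3}$ | $\liminf D$ |
|---|---|---|---|
| $[1.5,1.6]$ | 0.092 | 0.0353 | 0.0423 |
| $[1.6,1.7]$ | 0.130 | 0.0283 | 0.0423 |
| $[1.7,1.87]$ | 0.169 | 0.0189 | 0.0427 |
| $[1.87,\infty)$ | 0.227 | 0 | 0.0429 |

Every case contradicts $D\le0.041$. This proves the left inequality in (1).

*Attainment.* By (2), the times at which $\theta\in\pi/2+\pi\mathbb Z$ have values of $\mu$ spaced by less than $\pi/(L-1)$, whatever $g$ and $\chi$ are. Choose the one nearest to

$$t_*=\frac{\sqrt{0.43}}{4\chi\sqrt L}.\tag{22}$$

This gives a single packet with $\delta=0$ and $v=0.43$, for which $\sum_jc_j<1$. On the unit disc, the Hessian of $|A|^2\ln|A|^2$ is bounded above by $6$. With $B=A-A_2$, it follows that

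$$|A|^2\ln|A|^2\le|A_2|^2\ln|A_2|^2+2\,\mathrm{Re}(B^*A_2)(1+\ln|A_2|^2)+3|B|^2 .$$

We integrate with the help of (17). The first term, together with $-\int|A|^2\ln u$, tends to $\Delta(0.43)$ up to a correction below $10^{-5}$ from the region $|Y|>\pi$. The other two terms contribute at most $\frac72\Xi<1.1\times10^{-4}$ in the limit. The equality in (16) gives $\limsup D<0.0419$, uniformly in the couplings. This completes the proof of (1).

## 5. Comparison with linear coupling

For $\chi=0$, the state $|L,0\rangle$ has binomial Schmidt weights. The binomial entropy is largest at success probability $\frac12$ [15], where it equals $\frac12\ln(\pi eL/2)+o(1)$. By (1), any nonzero nonlinearity asymptotically doubles the maximal entropy.

For irrational $g/\chi$, the enhancement is strict at every $L\ge2$. For $L=2$ this follows from section 3. For $L\ge3$, equation (6) at $\theta=\pi/2$ gives $M_2=(L-2)\mu^2+O(\mu^4)$, and all other $M_r$ with $r\ge1$ are $O(\mu^4)$. With $b_k=2^{-L}\binom Lk$, Fourier inversion yields

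$$E(\mu)-E(0)=\tfrac12(L-2)\mu^2\,\mathrm{Cov}_b\big[(L-2k)^2,-\ln b_k\big]+O(\mu^4).$$

Both arguments increase strictly with $|L-2k|$, so the covariance is positive. Equality in (3) then gives the claim.

Linear coupling cannot close the gap with a different Fock input. After a rotation, $2J_z/L$ is tridiagonal in the Fock basis. Along a subsequence, its entries at any fixed distance from the initial state tend to constants independent of that distance. Its moments therefore tend to those of an arcsine law on a subinterval of $[-1,1]$, or of a point mass.

Such an arcsine law has differential entropy at most $\ln(\pi/2)$. Relative entropy is lower semicontinuous, so for any sequence of Fock inputs and rotations

$$\liminf_{L\to\infty}D\ge\ln\frac4\pi>0.24 .$$

This also covers time-dependent linear couplings that conserve the particle number. The deficit in (1) is more than five times smaller.

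## 6. Conclusions

We have determined the maximal entanglement generated from $|L,0\rangle$ to within $0.001$ for all large $L$. The nonlinear interaction brings the effective Schmidt number $e^E$ to about $96\%$ of $L+1$. It does so at the time (22), which decreases as $L^{-1/2}$, and no other time improves the entropy by as much as $0.001$. Maximal entanglement itself is accessible only from Fock states with at most three excitons and from $|2,2\rangle$.

The proof gives no explicit $L_0$ and does not show that the deficit converges inside the interval (1). The corresponding constants for $Q>0$ remain open. The results concern the lossless bosonic model of [8], so applying them at large $L$ requires microcrystallites large enough to keep the exciton density low. They hold equally for any other two-mode system with the evolution (2).
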